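# A Nearly Time-Optimal Deterministic Distributed Approximation of Survivable Network Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** In survivable network design with connectivity types, every vertex $v$ has a type $r(v)\in\{0,\dots,k\}$. The task is to buy a cheapest set of edges that joins every two vertices $u,v$ by $\min\{r(u),r(v)\}$ edge-disjoint paths. Special cases include Steiner tree, the $k$-edge-connected spanning subgraph problem ($k$-ECSS), and Steiner $k$-ECSS, where only a set of terminals must be $k$-edge-connected. For $k\ge 2$, sublinear-time distributed algorithms were known only in the spanning case. For $k\geq 3$, the best one, due to Dory and Ghaffari, is randomized and has approximation factor $O(\log k\log n)$.

We give a deterministic CONGEST algorithm for arbitrary types that takes $\mathrm{poly}(k)\cdot\tilde O(D+\sqrt n)$ rounds on an $n$-vertex network of diameter $D$. Its approximation factor is $O(k)$ in general and $O(\log k)$ for Steiner $k$-ECSS. For every constant $k$, this is a constant approximation in nearly optimal time. For such $k$, the algorithm also runs on a PRAM with nearly linear work and polylogarithmic depth.

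There are two main ingredients. We prove that a greedy rule, which never discards an edge, augments Steiner connectivity within a constant factor of optimal. We then show how to carry out many greedy steps at once using approximate shortest path forests.

## 1 Introduction

In a communication network, different sites need different levels of protection. A few central sites must stay connected after several link failures, ordinary sites need only one connection, and some vertices are merely possible relay points. The classical model for this is *survivable network design with connectivity types* [GB93]. We are given a graph $G=(V,E)$, edge costs $c(e)\ge 0$, and types $r(v)\in\{0,\dots,k\}$. A subgraph is *feasible* if it contains $\min\{r(u),r(v)\}$ edge-disjoint paths between every two vertices $u,v$. We assume that $G$ is feasible, and seek a feasible subgraph of minimum cost $\mathrm{OPT}$. Each edge can be bought only once. If all types are $0$ or $k$, this is *Steiner $k$-ECSS*. If all types are $k$, it is $k$-ECSS.

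**Centralized Algorithms.** Even for arbitrary pairwise requirements, the primal-dual method gives a $2k$-approximation [WGMV95] and an $O(\log k)$-approximation [GGP+94], and iterative rounding gives a $2$-approximation [Jai01]. These methods perform long sequences of dependent steps, and the efficient primal-dual implementation of [GGW98] has an at least quadratic time bound. Faster algorithms are available for $k$-ECSS [CHN+22, Zho26]. They use packings of spanning arborescences, and so rely on every vertex having the same type.

**Distributed Algorithms.** We work in the CONGEST model. The network is the connected simple graph $G$, with $n$ vertices, $m$ edges and diameter $D$. In a round, an edge carries $O(\log n)$ bits in each direction. Each vertex has an $O(\log n)$-bit identifier, and knows its type and the costs of its edges. It must learn which of its edges are bought. Costs are integers bounded by a polynomial in $n$. The following cases have been solved efficiently.

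- **Connectivity one.** A minimum spanning tree can be computed in $\tilde O(D+\sqrt n)$ rounds [KP98], and so can a $(2+\epsilon)$-approximate Steiner tree [CML24].
- **Spanning subgraphs with $k=2$.** There is a deterministic $(5+\epsilon)$-approximation in $\tilde O(D+\sqrt n)$ rounds [DG19].
- **Spanning subgraphs with $k\ge3$.** Improving on [Dor18], Dory and Ghaffari [DG23] gave a randomized $O(\log k\log n)$-approximation in $\tilde O(k(D+k\sqrt n))$ rounds. They asked whether a constant approximation is possible in similar time, and whether randomness is needed.

To our knowledge, no sublinear-time algorithm was known for $k\geq 2$ once the types may differ. This leaves the following question.

**Question 1.1.** *Can survivable network design be approximated within a factor independent of $n$, in about the time needed for a minimum spanning tree?*

Vertices of type $0$ are a real obstacle. The algorithm of [DG23] uses two properties of global minimum cuts: there are $O(n^2)$ of them, and each has at most two edges in one of a few spanning trees. Now consider two terminals joined by $k-1$ long disjoint paths. There are about $(n/k)^{k-1}$ minimum cuts between them, and the cheapest way to add a path may involve many new edges, none of which raises the connectivity alone.

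### 1.1 Our Results

We may assume that $k$ is the largest type and that at least two vertices have it, since lowering a unique largest type to the second largest changes no requirement. In particular, $k<n$. Let $k_1<\dots<k_\sigma=k$ be the positive types that occur, let $k_0=0$, and put
$$\alpha=\sum_{j=1}^{\sigma}\Big(1+\frac12+\dots+\frac1{k_j-k_{j-1}}\Big)\ \le\ \min\{k,\ \sigma(1+\ln k)\}.$$

**Theorem 1.2.** *There is a deterministic CONGEST algorithm that computes an $O(\alpha)$-approximation of survivable network design with connectivity types in $\tilde O(k^9(D+\sqrt n))$ rounds.*

**Corollary 1.3.** *For $k\ge2$, Steiner $k$-ECSS and $k$-ECSS have deterministic $O(\log k)$-approximations in $\tilde O(k^9(D+\sqrt n))$ rounds.*

For every constant $k$, this answers Question 1.1 and both questions of [DG23]. For polylogarithmic $k$, it derandomizes their result, removes the factor $\log n$ from the approximation, and extends the result to arbitrary terminal sets.

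| Reference | Problem | Approximation | Rounds | Deterministic |
|---|---|---|---|---|
| [CML24] | Steiner tree | $2+\epsilon$ | $\tilde O(D+\sqrt n)$ | yes |
| [DG19] | $2$-ECSS | $5+\epsilon$ | $\tilde O(D+\sqrt n)$ | yes |
| [DG23] | $k$-ECSS | $O(\log k\log n)$ | $\tilde O(k(D+k\sqrt n))$ | no |
| **Here** | Steiner $k$-ECSS | $O(\log k)$ | $\tilde O(k^9(D+\sqrt n))$ | yes |
| **Here** | arbitrary types | $O(\alpha)\le O(k)$ | $\tilde O(k^9(D+\sqrt n))$ | yes |

**Remark on time complexity.** Any polynomial approximation of $k$-ECSS needs $\tilde\Omega(D+\sqrt{n/k})$ rounds [DG23]. Our running time is therefore optimal up to polylogarithmic factors when $k=\mathrm{poly}(\log n)$. Its dependence on $k$ is worse than that of [DG23].

**Remark on the requirements.** Some restriction on the requirements is needed for a deterministic sublinear bound. With arbitrary pairwise requirements, already $k=1$ has lower bounds that are nearly linear in the number of terminals or terminal groups [LP14, CML24].

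**Remark on other models.** The algorithm is also efficient in parallel.

**Theorem 1.4.** *An $O(\alpha)$-approximation can be computed by a deterministic PRAM algorithm with $\mathrm{poly}(k)\cdot\tilde O(m)$ work and $\mathrm{poly}(k,\log n)$ depth.*

We are not aware of an earlier constant approximation for Steiner $k$-ECSS, for any fixed $k\ge3$, with either nearly linear sequential time or polylogarithmic depth.

### 1.2 Our Techniques

We raise the connectivity one level at a time. This scheme, and the sum $\alpha$ that it produces, come from Williamson et al. [WGMV95]. Within a level we keep a shrinking set of *representative* terminals. A representative is eliminated by buying enough disjoint paths from it to the other representatives. The new work has two parts.

1. **A constant bound for greedy elimination.** We eliminate representatives roughly in order of price. The natural analysis loses $O(\log n)$, and the primal-dual method avoids this loss by a sequential reverse deletion step. We prove that here no deletion is needed.
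2. **Many eliminations at once.** The paths of different representatives can overlap heavily, and we must distinguish $K-1$ paths from $K$ paths exactly. We compute the paths by multiplicative weights, with a parity operation on shortest path forests that keeps the congestion of each iteration at one.

### 1.3 Additional Related Work

**Greedy Network Design.** Our lower bound on the optimum is a packing of moats, in the tradition of [AKR95, GW95]. Gupta and Kumar [GK15] showed that a greedy algorithm without deletion gives a constant approximation for Steiner forest, and their result motivated our analysis. Removing terminals once they are well connected to the remaining ones appears in Chuzhoy and Khanna [CK08]. Nutov [Nut12] covers cuts by treating one minimal violated set at a time.

**Flows and Isolating Cuts.** The cuts that separate one representative from the rest are the isolating cuts of [LiP20], and covering them is the terminal backup problem [BKM15]. We use standard multiplicative weights [PST95] and Cohen's flow rounding [Coh95]. A distributed form of this rounding appears in [RGH+22]. For the spanning case, [KWY24] solves the linear relaxation in nearly linear work and polylogarithmic depth.

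## 2 High-Level Description of the Algorithm

We begin with the subgraph $H$ of all zero-cost edges, and run phases $K=1,\dots,k$. In phase $K$, the *terminals* are $R=\{v:r(v)\ge K\}$. By the previous phase, every two terminals are joined by $K-1$ edge-disjoint paths in $H$. The problem $Aug_K$ is to raise this number to $K$.

A vertex set $S$ *splits* a set $X$ if it contains some but not all of $X$. Let $\delta(S)$ be the set of edges of $G$ with exactly one endpoint in $S$, and let $d_H(S)=|\delta(S)\cap H|$. We call $S$ *tight* in $H$ if it splits $R$ and $d_H(S)=K-1$. By Menger's theorem, $Aug_K$ is solved exactly when no tight set remains.

A nonempty set $U\subseteq R$ of *representatives* is *valid* for $H$ if every tight set splits $U$. The set $R$ is valid, and if a single vertex is valid then the phase is complete. For $|U|\ge2$ and $v\in U$, define
$$\mathrm{price}(v)=\min\{c(F): F\subseteq E\setminus H,\ \ H\cup F\text{ has $K$ edge-disjoint paths from $v$ to }U\setminus\{v\}\}.$$
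The following theorem is our distributed building block. The threshold $t$ will be a power of two between $1/64$ and $n^{O(1)}$.

**Theorem 2.1 (Elimination).** *There is a number $\beta=\tilde O(K)$, known to all vertices, with the following property. Given $H$, a set $U\subseteq R$ of size $N\ge2$, and a threshold $t$, in $\tilde O(K^7(D+\sqrt n))$ rounds we can deterministically compute $Z\subseteq U$ and sets $F_v\subseteq E\setminus H$ for $v\in Z$, such that:*

1. *For every $v\in Z$, we have $c(F_v)<64t$, and $H\cup F_v$ has $K$ edge-disjoint paths from $v$ to $U\setminus Z$.*
2. *If at least $N/2$ representatives have price at most $t$, then $|Z|\ge N/\beta$.*

We apply this theorem until it stops making progress, then raise $t$ and continue.

### 2.1 Bounding the Cost

Define the distance between two vertices as the cost of destroying all tight sets that separate them. If a representative has price above $t$, then its balls of radius at most $t$ in this metric are tight sets. Every solution must cross these balls, which gives a lower bound on the optimum. The difficulty is that balls from different thresholds can overlap.

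We examine the balls in order of threshold. A ball that is largely free of earlier balls adds to the lower bound. Otherwise, it contains the centers of several earlier balls. When its own center is eliminated, these centers collapse to one point of the metric, and so they obstruct later balls less. This decrease pays for the ball.

### 2.2 Finding the Paths

We split the representatives into sources and sinks, and repeatedly compute a shortest path forest rooted at the sinks. Sending one unit from each source along the forest could put $N$ units on an edge. Instead, we keep only the edges that have an odd number of sources below them. These edges form edge-disjoint paths, and each source still gets a path to another representative. After $\tilde O(K^3)$ iterations, many sources have a cheap fractional flow of value above $K-1$. We round each such flow to $K$ paths.

## 3 Discussion

Our approximation factor is constant only for constant $k$, and we have not optimized the hidden constant, which is large. When many distinct types occur, $\alpha$ can be as large as $k$, whereas the centralized algorithm of [GGP+94] achieves $O(\log k)$. Matching that bound, or obtaining a factor independent of $k$, remains open.

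It would also be interesting to reduce the factor $k^9$. Removing it entirely would require answering an exact maximum flow question. With two terminals and costs in $\{0,1\}$, any approximation decides whether the zero-cost edges contain $k$ disjoint paths. Finally, our analysis does not cover arbitrary pairwise requirements, where one may hope for an additive dependence on the number of terminal groups.

**Roadmap.** Section 4 collects the tools. Section 5 gives the greedy algorithm. Section 6 proves the packing lemma that bounds its cost. Section 7 proves Theorem 2.1 and the main results. Appendix A proves a communication lemma.

## 4 Preliminaries

Fix a phase $K$, and let $H^\circ$ be the subgraph at its start. Every subgraph denoted by $H$ or $H'$ below contains $H^\circ$. A *link* is an edge outside $H^\circ$. Every link costs at least $1$. For a function $y$ on edges, $y(F)$ denotes its sum over $F$.

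### 4.1 Tight Sets

**Claim 4.1.** *The complement of a tight set is tight. If $H\subseteq H'$, then every set tight in $H'$ is tight in $H$. Moreover, let $S,S'$ be tight in $H$.*

1. *If $S\cap S'$ and $S\cup S'$ both split $R$, then both are tight.*
2. *If $S\setminus S'$ and $S'\setminus S$ both split $R$, then both are tight.*

*Proof.* Every set that splits $R$ has at least $K-1$ edges of $H$ in its cut. This gives the first two statements. For the rest, recall that each of $d_H(S\cap S')+d_H(S\cup S')$ and $d_H(S\setminus S')+d_H(S'\setminus S)$ is at most $d_H(S)+d_H(S')=2(K-1)$. ∎

Let $E^*$ be an optimal solution. Let $k_j$ be the smallest occurring type that is at least $K$, and put $\Delta_K=k_j-K+1$. Then $\sum_{K=1}^k1/\Delta_K=\alpha$.

**Claim 4.2.** *Every set that is tight in $H^\circ$ is crossed by at least $\Delta_K$ links of $E^*$.*

*Proof.* The set separates two vertices of type at least $k_j$, so at least $k_j$ edges of $E^*$ cross it. At most $K-1$ of them are in $H^\circ$. ∎

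### 4.2 Shortest Paths and Multiflows

We use two known results.

**Theorem 4.3 ([RGH+22]).** *Given polynomially bounded positive integer edge lengths, a nonempty set $Y\subseteq V$, and $\epsilon\in(0,1]$, one can deterministically compute a spanning forest rooted at $Y$ in which the path from each $v$ to its root has length at most $(1+\epsilon)$ times the distance from $v$ to $Y$. This takes $\tilde O(\epsilon^{-2}(D+\sqrt n))$ rounds in CONGEST. On a PRAM, it takes $\tilde O(\epsilon^{-2}m)$ work and $\mathrm{poly}(1/\epsilon,\log n)$ depth.*

**Theorem 4.4 (Lovász [Lov76], Cherkassky [Che77]).** *Let $U$ be a set of vertices in a multigraph in which every vertex outside $U$ has even degree. For $v\in U$, let $\lambda_v$ be the maximum number of edge-disjoint paths from $v$ to $U\setminus\{v\}$. There is a family of edge-disjoint paths, each joining two distinct vertices of $U$, such that every $v\in U$ is an end of exactly $\lambda_v$ of them.*

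### 4.3 Basic Notation and Tools

Over a BFS tree, we can broadcast $s$ messages or compute $s$ global sums in $O(D+s)$ rounds. We also need to compute along many overlapping trails. The next lemma uses standard techniques and is proved in Appendix A.

**Lemma 4.5 (Trails).** *Suppose that each edge has at most $\Gamma$ copies, and that there are at most $L\le n^{O(1)}$ copies in total. Each copy has a distinct $O(\log n)$-bit name known to its endpoints. Each vertex pairs up some of its incident copies, which links the copies into open and closed trails.*

*In $\tilde O(D+\Gamma\sqrt L)$ rounds, we can deterministically orient every trail and choose a start for every closed trail. In the same time, given an $O(\log n)$-bit number on each copy, every copy can learn the sum over its trail and the sum over the copies preceding it.*

In particular, the ends of an open trail can send a message to the whole trail. The lemma also applies to the Euler tours of a rooted forest, which use two copies of each edge. Prefix sums along these tours give all subtree sums and all root path lengths in $\tilde O(D+\sqrt n)$ rounds.

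Let the identifiers be integers in $[0,2^b)$, where $b=O(\log n)$. Let $P$ be the set of the first $32Kb$ primes. Its largest element is $q=\tilde O(K)$. Two vertices *collide modulo $p$* if their identifiers are congruent modulo $p$.

**Claim 4.6.** *For every multiset of pairs of distinct vertices, there is a prime $p\in P$ modulo which at most a $1/(32K)$ fraction of the pairs collide.*

*Proof.* The difference of two distinct identifiers has at most $b$ prime divisors. Average over $P$. ∎

## 5 Distributed Greedy Algorithm for Connectivity Augmentation

In this section we solve $Aug_K$ using Theorem 2.1.

### 5.1 The Algorithm for $Aug_K$

Let $t_j=64^{\,j-1}$ for $j\ge0$. We call the index $j$ the *scale*.

> **Algorithm 1.** Set $H\gets H^\circ$, $U\gets R$ and $j\gets0$. While $|U|\ge2$:
>
> 1. Apply Theorem 2.1 with threshold $t_j$, obtaining $Z$ and the sets $F_v$.
> 2. If $|Z|\ge|U|/\beta$, add $\bigcup_{v\in Z}F_v$ to $H$ and remove $Z$ from $U$.
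> 3. Otherwise, leave $H$ and $U$ unchanged and set $j\gets j+1$.

### 5.2 Analysis

**Claim 5.1.** *The set $U$ is always valid for $H$. The algorithm solves $Aug_K$ in $\tilde O(K^8(D+\sqrt n))$ rounds.*

*Proof.* Consider an execution of Step 2. The set $U\setminus Z$ is nonempty, since the paths of $Z$ end there. Let $S$ be tight after the step. It was tight before, so it contains some $v\in U$. If $v\in Z$, then $v$ now has $K$ edge-disjoint paths to $U\setminus Z$. At most $K-1$ of them leave $S$. So in either case $S$ contains a vertex of $U\setminus Z$. The same holds for $V\setminus S$, and validity is preserved.

Step 2 is executed $O(\beta\log n)$ times. Since $G$ is feasible, all prices are at most $c(E)$. Hence Step 3 is never executed once $t_j\ge c(E)$, so it is executed $O(\log n)$ times. Altogether there are $\tilde O(K)$ calls to Theorem 2.1. At the end $|U|=1$, and no tight set remains. ∎

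For each scale $j$ that ends with Step 3, let $H_j$ and $U_j$ be the state at that step. Let $W_j\subseteq U_j$ be the representatives whose price then exceeds $t_j$. By Theorem 2.1,
$$|W_j|>|U_j|/2.$$
Let $W=\bigcup_jW_j$. For $v\in W$, let $j(v)$ be the largest $j$ with $v\in W_j$. We call $j(v)$ the scale of $v$ and write $t_v=t_{j(v)}$. The following lemma is the heart of the analysis, and is proved in Section 6.

**Lemma 5.2 (Packing).** $\sum_{v\in W}t_v=O(\mathrm{OPT}/\Delta_K)$.

**Theorem 5.3.** *The edges bought by Algorithm 1 cost $O(\mathrm{OPT}/\Delta_K)$.*

*Proof.* In scale $0$ we have $c(F_v)<1$, so no link is bought. In scale $j+1$ we remove at most $|U_j|<2|W_j|$ representatives, and pay less than $64t_{j+1}=64^2t_j$ for each. The total cost is therefore at most
$$2\cdot64^2\sum_jt_j|W_j|\ \le\ 2\cdot 64^2\sum_{v\in W}\ \sum_{j\le j(v)}t_j\ \le\ 4\cdot64^2\sum_{v\in W}t_v .$$
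Apply Lemma 5.2. ∎

## 6 Packing Balls in the Augmentation Metric

This section proves Lemma 5.2. Nothing defined here is computed by the algorithm.

### 6.1 The Metric and Its Balls

For vertices $a,b$, define
$$\mathrm{dist}_H(a,b)=\min\{c(F):F\subseteq E\setminus H,\ \text{ no set tight in $H\cup F$ separates $a$ from $b$}\}.$$
This is finite, because $G$ has no tight sets. We use three properties.

- The triangle inequality holds, since we may take the union of two sets $F$. Distinct vertices may have distance zero.
- Distances can only decrease when $H$ grows.
- For a link $e=\{a,b\}$, we have $\mathrm{dist}_H(a,b)\le c(e)$. Indeed, once $e$ is present, every set that splits $R$ and separates $a$ from $b$ has at least $K$ edges in its cut.

**Lemma 6.1.** *Let $U$ be valid for $H$ with $|U|\ge2$. Let $v\in U$ and $0\le\rho<\mathrm{price}(v)$. Then the ball $B=\{u:\mathrm{dist}_H(v,u)\le\rho\}$ is tight in $H$, and $B\cap U=\{v\}$.*

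*Proof.* Call a set $Y$ *isolating* if $Y\cap U=\{v\}$. Every isolating set splits $R$. Intersections and unions of isolating sets are isolating. By Claim 4.1, a union of tight isolating sets is thus tight and isolating. It suffices to show that each $u\in B$ lies in a tight isolating set $Y\subseteq B$.

Let $F$ attain $\mathrm{dist}_H(v,u)$. Since $c(F)<\mathrm{price}(v)$, Menger's theorem gives an isolating set that is tight in $H\cup F$. Let $Y$ be an inclusion-minimal one. It is also tight in $H$. It contains $u$, because no set tight in $H\cup F$ separates $u$ from $v$.

Suppose that a set $S$, tight in $H\cup F$, separates $v$ from some $y\in Y$. By taking the complement, assume $v\in S$. By validity, there is a representative $w\notin S$. It differs from $v$, so $w\notin Y$. Both $S\cap Y$ and $S\cup Y$ contain $v$ and miss $w$. By Claim 4.1, $S\cap Y$ is tight in $H\cup F$. It is isolating and misses $y$, which contradicts the minimality of $Y$.

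Hence $\mathrm{dist}_H(v,y)\le c(F)\le\rho$ for all $y\in Y$, that is, $Y\subseteq B$. ∎

The next lemma says that eliminating a representative collapses all terminals in its ball, regardless of which edges were bought.

**Lemma 6.2.** *Let $U$ be valid for $H$, and let $B$ be tight in $H$ with $B\cap U=\{v\}$. Let $H'\supseteq H$, and let $U'\subseteq U\setminus\{v\}$ be valid for $H'$. Then $\mathrm{dist}_{H'}(v,w)=0$ for every terminal $w\in B$.*

*Proof.* Otherwise, some set $S$ that is tight in $H'$ contains $v$ and misses $w$. By validity, $S$ contains some $z\in U'$, and $z\notin B$. The set $S\setminus B$ contains $z$, the set $B\setminus S$ contains $w$, and both miss $v$. So both split $R$. Since $S$ is tight in $H$, Claim 4.1 shows that $B\setminus S$ is tight in $H$. But it contains no vertex of $U$, contradicting validity. ∎

For $v\in W$, write
$$\phi_v(u)=\mathrm{dist}_{H_{j(v)}}(v,u),\qquad B_v(\rho)=\{u:\phi_v(u)\le\rho\}.$$
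By Lemma 6.1, for $0\le\rho\le t_v$ the ball $B_v(\rho)$ is tight in $H_{j(v)}$, hence in $H^\circ$, and it contains no other vertex of $U_{j(v)}$. The triangle inequality then gives:

$$\text{If $v\ne v'$ have the same scale, then $B_v(t_v/2)$ and $B_{v'}(t_{v'}/2)$ are disjoint.}\tag{1}$$

### 6.2 Anchors

We select a set of *anchors* from $W$, in increasing order of scale. For $v\in W$, a radius $\rho\in[0,t_v/4]$ is *blocked* by an anchor $u$ if
$$j(u)<j(v)\qquad\text{and}\qquad|\phi_v(u)-\rho|\le2t_u .$$
Let $I_v\subseteq[0,t_v/4]$ be the set of radii that are not blocked by any anchor. We make $v$ an anchor if $I_v$ has measure at least $t_v/8$.

**Lemma 6.3.** *The sum of $t_v$ over all anchors is at most $24\,\mathrm{OPT}/\Delta_K$.*

*Proof.* Fix a link $e=\{a,b\}$. For an anchor $v$, let $\mu_v(e)$ be the measure of the radii $\rho\in I_v$ for which $e$ crosses $B_v(\rho)$. These radii lie between $\phi_v(a)$ and $\phi_v(b)$, so
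$$\mu_v(e)\le\min\{c(e),\,t_v/4\}.$$
If $\mu_v(e)>0$, then $B_v(t_v/4)$ contains an endpoint of $e$. By (1), this holds for at most two anchors of each scale.

The scales with $t_j<c(e)$ therefore contribute at most $\sum_{t_j<c(e)}t_j/2\le c(e)$ to $\sum_v\mu_v(e)$.

Among the other scales, take an anchor $u$ of smallest scale with $\mu_u(e)>0$, if one exists. In $H_{j(u)}$, both $a$ and $b$ are within distance $t_u/4+c(e)\le2t_u$ of $u$. This remains true at later scales. For an anchor $v$ of larger scale, both $\phi_v(a)$ and $\phi_v(b)$ are thus within $2t_u$ of $\phi_v(u)$. Every radius between them is blocked by $u$, so $\mu_v(e)=0$. Hence only the scale of $u$ contributes, and it contributes at most $2c(e)$.

We conclude that $\sum_v\mu_v(e)\le3c(e)$. By Claim 4.2, each ball $B_v(\rho)$ with $\rho\in I_v$ is crossed by at least $\Delta_K$ links of $E^*$. Integrating over $\rho$ and summing over the anchors gives
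$$\Delta_K\sum_{v\text{ anchor}}\frac{t_v}8\ \le\ \sum_{e\in E^*\setminus H^\circ}\ \sum_{v\text{ anchor}}\mu_v(e)\ \le\ 3\,\mathrm{OPT}.\qquad∎$$

**Lemma 6.4.** *The sum of $t_v$ over the non-anchors of $W$ is at most $64$ times the sum over the anchors.*

*Proof.* We go through the scales in increasing order, maintaining a partition of the anchors seen so far into *groups*. The *weight* of a group is the largest $t_u$ among its members.

At scale $j$, a non-anchor $v$ of scale $j$ *touches* a group if some member $u$ of the group blocks a radius of $v$. Such a member satisfies
$$\phi_v(u)\le t_v/4+2t_v/64\le t_v/2 .\tag{2}$$
For each such $v$, we merge all the groups that it touches. We then add the anchors of scale $j$ as singleton groups. We prove the following by induction on the scale:

> $(*)$ If $v$ touches a group, then its members are at distance zero from each other in $H_{j(v)}$.

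By (2), statement $(*)$ implies that every group touched by $v$ lies inside $B_v(t_v/2)$. By (1), no group is then touched by two vertices of the same scale, so the merges at each scale are well defined.

Statement $(*)$ is trivial for a singleton. Any other group was formed by a non-anchor $w$ of smaller scale, and by induction it lies inside $B_w(t_w/2)$. Let $u$ be a member that blocks a radius of $v$. Since distances only decrease,
$$\phi_v(w)\le\phi_v(u)+\phi_w(u)\le t_v/2+t_w/2\le t_v .$$
The ball $B_v(t_v)$ contains no vertex of $U_{j(v)}$ other than $v$, and $w\ne v$ since their scales differ. Hence $w\notin U_{j(v)}$. Apply Lemma 6.2 to $B_w(t_w)$, with the states at scales $j(w)$ and $j(v)$. It shows that all members of the group have distance zero from $w$ in $H_{j(v)}$. This proves $(*)$.

Now fix a non-anchor $v$. Its blocked radii have measure more than $t_v/8$. By $(*)$, the function $\phi_v$ is constant on each group touched by $v$. A touched group of weight $\omega$ therefore blocks radii only within one interval of length $4\omega$. So the touched groups have total weight more than $t_v/32$.

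The merged group has weight at most $t_v/64$, since all its members have smaller scale. The merge thus decreases the total weight of all groups by at least $t_v/64$. The total weight starts at zero, is never negative, and increases only by $t_u$ when an anchor $u$ is added. The lemma follows. ∎

Lemmas 6.3 and 6.4 give $\sum_{v\in W}t_v\le65\cdot24\cdot\mathrm{OPT}/\Delta_K$, which proves Lemma 5.2.

## 7 Eliminating Representatives

We now prove Theorem 2.1. Fix $H$, $U$, $N=|U|$ and $t$, and let $M=32t$. Put $\hat c(e)=0$ for $e\in H$, and $\hat c(e)=c(e)$ otherwise. A representative is *cheap* if its price is at most $t$.

For $v\in U$, a *$v$-flow* $f$ sends an amount $|f(e)|\le1$ in one direction along each edge $e$ of $G$, subject to three conditions:

- The net outflow of $v$, denoted $\mathrm{val}(f)$, lies in $[0,K]$.
- Every other representative has nonnegative net inflow.
- Flow is conserved at all remaining vertices.

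The *gain* of $f$ is
$$\mathrm{gain}(f)=M\big(\mathrm{val}(f)-(K-1)\big)-\frac12\sum_e\hat c(e)|f(e)| .$$
The gain is always at most $M$. An integral $v$-flow with positive gain has value $K$ and $\hat c$-cost less than $2M=64t$. Our goal is to find such a flow for many representatives.

### 7.1 Existence of Simultaneous Flows

For $p\in P$, the *classes modulo $p$* are the nonempty sets obtained by partitioning $U$ according to identifiers modulo $p$. Over all $p\in P$, there are $\tilde O(K^2)$ classes.

A *routing* of a set $A\subseteq U$ is a family of nonnegatively weighted paths from $A$ to $U\setminus A$. The paths through each edge must have total weight at most $1$, and the paths starting at each $v\in A$ must have total weight $g_v\le K$. Its *cost* is the weighted sum of the $\hat c$-costs of its paths.

**Lemma 7.1.** *Suppose that at least $N/2$ representatives are cheap. Then for some $p\in P$, the classes modulo $p$ have routings of total cost at most $2tN$ with*
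$$\sum_{v\in U}g_v\ge(K-1)N+\frac N2-\frac N{32}.$$
*In particular, none of these classes is all of $U$.*

*Proof.* For each cheap representative, take an edge set that attains its price. The union $F^*$ of these sets costs at most $tN$. Double every edge of $H\cup F^*$ and apply Theorem 4.4. Every representative is an end of at least $2(K-1)$ of the resulting paths, and every cheap one is an end of at least $2K$.

Let each cheap representative select $2K$ of its paths, and each other representative select $2(K-1)$. There are between $2(K-1)N+N$ and $2KN$ selections. By Claim 4.6, there is a prime $p\in P$ such that at most $N/16$ selections have ends that collide modulo $p$. Discard these. Direct each remaining selection away from the representative that made it, and give it weight $1/2$. This gives the bound on $\sum_vg_v$.

The remaining selections made by a class $A$ all end in $U\setminus A$, so no path is selected twice within $A$. Each edge lies on at most two paths, so these selections form a routing of $A$. Over all classes, each path is selected at most twice. The total cost is thus at most $2c(F^*)\le2tN$. Finally, $\sum_vg_v>0$, which is impossible if one class is all of $U$. ∎

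### 7.2 Computing Fractional Flows

We use the following parameters. Let $\epsilon$ be the largest power of two that is at most $1/(64K)$, and let $\eta=\epsilon/K$. Let $Q$ be the smallest power of two that is at least $(4+2\log_2 m)/\epsilon^2$. Put $T=K(1-\epsilon)Q$, which is an integer. Then $Q=\tilde O(K^2)$, $T=\tilde O(K^3)$, and $T\ge2/\epsilon^2$.

**Lemma 7.2.** *Let $\emptyset\ne A\subsetneq U$. In $\tilde O(K^5(D+\sqrt n))$ rounds, we can compute a $v$-flow $f_v$ for every $v\in A$, with the following properties.*

1. *All flow values are multiples of $1/Q$. Each edge is used by at most $2Q$ flows, and there are at most $2Tn$ pairs $(v,e)$ with $f_v(e)\ne0$. The endpoints of $e$ know these values.*
2. *For every routing of $A$, with weights $g_v$ and cost $C$,*
$$\sum_{v\in A}\mathrm{gain}(f_v)\ \ge\ M\sum_{v\in A}\big(g_v-(K-1)\big)-C-6\epsilon KM|A| .$$

*Proof.* In iterations $\tau=0,\dots,T-1$, we construct edge sets $J_\tau$. Let $n_\tau(e)$ be the number of sets among $J_0,\dots,J_{\tau-1}$ that contain $e$. Define
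$$y_\tau(e)=\frac Mm(1+\eta)^{Kn_\tau(e)-\tau},\qquad \ell_\tau(e)=\hat c(e)+y_\tau(e).$$
The endpoints of $e$ compute these values locally.

**Step 1: A shortest path forest.** Cap each length $\ell_\tau(e)$ at $2M$, and round it up to a multiple of $\epsilon M/n$. Apply Theorem 4.3 with these rounded lengths and roots $U\setminus A$. Let $a_v$ be the rounded length of the root path of $v\in A$. Call $v$ *served* if $a_v\le M$, and let $s_\tau$ be the number of served vertices.

No edge on the root path of a served vertex was capped, so this path has $\ell_\tau$-length at most $a_v$. Let $d_v$ be the $\ell_\tau$-distance from $v$ to $U\setminus A$. If $d_v\le M$, then $a_v\le(1+\epsilon)(d_v+\epsilon M)\le d_v+3\epsilon M$. Hence, for every $v\in A$,
$$\max\{M-a_v,0\}\ge M-d_v-3\epsilon M.\tag{3}$$

**Step 2: Pairing by parity.** Let $J_\tau$ consist of the forest edges that have an odd number of served vertices below them. Each such edge lies on the root path of a served vertex. Therefore
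$$\ell_\tau(J_\tau)\le\sum_{v\text{ served}}a_v\le M|A|,\qquad\text{and}\qquad y_\tau(e)\le M\ \text{ for all }e\in J_\tau.\tag{4}$$

A non-root vertex has odd degree in $J_\tau$ exactly when it is served. Each non-root vertex pairs up its edges in $J_\tau$, leaving one unpaired if it is served. Roots pair nothing. This decomposes $J_\tau$ into edge-disjoint paths. Every served vertex $v$ is an end of exactly one path, and the other end is another served vertex or a root. In both cases it is a representative different from $v$.

We add $1/Q$ units of flow to $f_v$ along this path, directed away from $v$, and cancel opposite flows on an edge. Each path is used by at most two vertices.

**Feasibility.** We have $\mathrm{val}(f_v)\le T/Q\le K$. If $e\in J_\tau$, then (4) gives
$$Kn_\tau(e)-\tau\le\frac{\ln m}{\ln(1+\eta)}\le\frac{2K\ln m}\epsilon .$$
Considering the last iteration that uses $e$, we get $n_T(e)\le T/K+2\ln m/\epsilon+1\le Q$. Hence $|f_v(e)|\le1$, and at most $2Q$ flows use $e$. Each $J_\tau$ has fewer than $n$ edges, which bounds the number of pairs $(v,e)$.

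**The gain.** Fix a routing of $A$ and write $g=\sum_{v\in A}g_v$. It puts weight at most $1$ on each edge, so in every iteration $\sum_vg_vd_v\le C+y_\tau(E)$. Using (4), then $0\le g_v/K\le1$, and then (3), we obtain
$$Ms_\tau-\ell_\tau(J_\tau)\ \ge\ \sum_{v\in A}\frac{g_v}K\max\{M-a_v,0\}\ \ge\ \frac{Mg-C-y_\tau(E)}K-3\epsilon M|A|.\tag{5}$$

Next, $(1+\eta)^K\le1+\epsilon+\epsilon^2=1+(1+\epsilon)K\eta$. Summing the change of $y$ over all edges gives
$$y_{\tau+1}(E)-y_\tau(E)\le\frac\eta{1+\eta}\Big((1+\epsilon)K\,y_\tau(J_\tau)-y_\tau(E)\Big).$$
We sum this over $\tau$, and use $y_0(E)=M$ and $y_T(E)\ge0$. Together with (4) and $T\ge2/\epsilon^2$, this yields
$$\frac1K\sum_\tau y_\tau(E)\ \le\ (1+\epsilon)\sum_\tau y_\tau(J_\tau)+\frac{2M}\epsilon\ \le\ \sum_\tau y_\tau(J_\tau)+2\epsilon M|A|T.\tag{6}$$

Now sum (5) over $\tau$, substitute $\ell_\tau=\hat c+y_\tau$, and apply (6). After dividing by $Q$, we have
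$$\frac1Q\sum_\tau\big(Ms_\tau-\hat c(J_\tau)\big)\ \ge\ (1-\epsilon)(Mg-C)-5\epsilon KM|A|\ \ge\ Mg-C-6\epsilon KM|A|,$$
where the last step uses $g\le K|A|$. Since each path is used by at most two vertices, the left side is at most $\sum_{v\in A}\mathrm{gain}(f_v)+M(K-1)|A|$. This proves property 2.

**Time complexity.** An iteration uses Theorem 4.3 once, taking $\tilde O(K^2(D+\sqrt n))$ rounds. It also uses Lemma 4.5 a constant number of times, with $\Gamma\le2$ and $L\le2n$. These calls compute the values $a_v$ and the subtree parities, and tell each edge of $J_\tau$ the two ends of its path and the direction toward each. There are $T=\tilde O(K^3)$ iterations. ∎

### 7.3 Rounding the Flows

We round each flow separately, one bit at a time, following [Coh95].

**Lemma 7.3.** *In $\tilde O(D+K^4\sqrt n)$ rounds, the flows of Lemma 7.2 can be made integral without decreasing the gain of any of them. In the same time, every $v\in A$ can obtain $\mathrm{val}(f_v)$ edge-disjoint trails to $U\setminus\{v\}$ in the support of its flow, and learn their costs and far ends.*

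*Proof.* Suppose that all values are multiples of $\theta=2^{-i}$, where $i\ge1$. Call an edge *odd for $v$* if $|f_v(e)|$ is an odd multiple of $\theta$. For each $v$, every vertex pairs up its incident odd edges, leaving at most one unpaired. An edge is left unpaired exactly when the net inflow at that vertex is an odd multiple of $\theta$. Such a vertex is a representative. The pairs link the odd edges into trails.

Push $\theta$ units along each trail, in either direction. All values become multiples of $2\theta$, and the result is again a $v$-flow. Indeed, the only quantities that change are the values on odd edges and the net flows at the ends of open trails. Each of them is an odd multiple of $\theta$, changes by $\theta$, and is constrained by integer bounds.

An odd edge carries at least $\theta$, so the direction of its flow cannot reverse. Hence the two directions of a trail change the gain by opposite amounts, and the changes of different trails add up. For each trail, choose a direction that does not decrease the gain. After $\log_2Q$ steps, all flows are integral.

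For the integral flow $f_v$, every vertex pairs incoming edges with outgoing edges as far as possible. The only unpaired outgoing edges are $\mathrm{val}(f_v)$ edges at $v$. Unpaired incoming edges occur only at other representatives. This gives the required trails.

To implement these steps, make one copy of $e$ for each $v$ with $f_v(e)\ne0$. The supports never grow, so Lemma 4.5 applies with $\Gamma=2Q$ and $L=2Tn$. The change in gain along an oriented trail is a sum of locally known terms, and so is the cost of a trail. We make $O(\log Q)$ calls, each taking $\tilde O(D+Q\sqrt{Tn})\le\tilde O(D+K^4\sqrt n)$ rounds. ∎

### 7.4 Putting Everything Together

*Proof of Theorem 2.1.* For every $p\in P$ and every class $A\ne U$ modulo $p$, run Lemmas 7.2 and 7.3. A representative $v$ *succeeds* if in some run it obtains $K$ trails of total $\hat c$-cost less than $64t$. It keeps the trails of its first success, and $F_v$ is the set of their edges outside $H$. Let $X$ be the set of successful representatives.

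It remains to ensure that no chosen trail ends at an eliminated representative. For $p\in P$ and a residue $a$, let $Z_{p,a}$ be the set of $v\in X$ such that the identifier of $v$ is congruent to $a$ modulo $p$, and none of its $K$ far ends collides with $v$ modulo $p$. The trails of $Z_{p,a}$ all end outside $Z_{p,a}$. We compute the sizes of these $\tilde O(K^2)$ sets over the BFS tree, and let $Z$ be a largest one. Its members notify their trails, using Lemma 4.5 once for each class. Each trail contains a path with the same ends, so property 1 holds. The total time is $\tilde O(K^2)\cdot\tilde O(K^5(D+\sqrt n))$.

For property 2, suppose that at least $N/2$ representatives are cheap, and take the prime from Lemma 7.1. Summing Lemma 7.2 over its classes, and using $M=32t$ and $\epsilon K\le1/64$, we get
$$\sum_{v\in U}\mathrm{gain}(f_v)\ \ge\ MN\Big(\frac12-\frac1{32}\Big)-2tN-6\epsilon KMN\ \ge\ MN\Big(\frac12-\frac1{32}-\frac1{16}-\frac3{32}\Big)\ \ge\ \frac{MN}4 .$$
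Each gain is at most $M$, so at least $N/4$ flows have positive gain. Their gains remain positive after rounding, so their sources succeed. Thus $|X|\ge N/4$.

Apply Claim 4.6 to the $K|X|$ pairs formed by a successful representative and one of its far ends. For some $p\in P$, at most $|X|/32$ of these pairs collide. Then $\sum_a|Z_{p,a}|\ge|X|/2$, and so
$$|Z|\ge\frac{|X|}{2q}\ge\frac N{8q}.$$
The theorem holds with $\beta=8q$. ∎

*Proof of Theorem 1.2 and Corollary 1.3.* Run Algorithm 1 for $K=1,\dots,k$. By Claim 5.1, after phase $K$ every two vertices of type at least $K$ are joined by $K$ edge-disjoint paths. So the output is feasible, and the total time is $\tilde O(k^9(D+\sqrt n))$. By Theorem 5.3, the cost is
$$O\Big(\sum_{K=1}^k\frac{\mathrm{OPT}}{\Delta_K}\Big)=O(\alpha)\cdot\mathrm{OPT}.$$
If $k$ is the only positive type, then $\alpha\le1+\ln k$. ∎

*Proof of Theorem 1.4.* Run the same algorithm on a PRAM. It makes $\mathrm{poly}(k,\log n)$ calls to Theorem 4.3. Apart from these, it makes $\mathrm{poly}(k,\log n)$ passes over at most $\mathrm{poly}(k)\cdot\tilde O(m)$ edges or copies. A pass consists of sorting, pairing, prefix sums, list ranking and arithmetic. The first four have standard deterministic implementations with nearly linear work and polylogarithmic depth, and they replace Lemma 4.5 and the BFS tree. The numbers involved, including $y_\tau(e)$, are rationals with $\mathrm{poly}(k,\log n)$ bits. ∎

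## Appendix A. Missing Proofs from Section 4

*Proof of Lemma 4.5.* In one *step*, every copy exchanges an $O(\log n)$-bit message with its neighbors on its trail. A step takes $O(\Gamma)$ rounds. Let $s=\lceil\sqrt L\,\rceil$.

We first compute a ruling set on the trails, as in [AGLP89]. Initially all copies are marked. For each bit position of the names in turn, every marked copy with bit $0$ sends a signal to distance $s$ in both directions. Signals that meet are merged. Every marked copy with bit $1$ that receives a signal becomes unmarked. This takes $O(s\log n)$ steps.

Any two names differ in some bit, so two surviving marks on the same trail are more than $s$ apart. Each bit position increases the distance from a copy to its nearest mark by at most $s$. Every copy is therefore within distance $O(s\log n)$ of a mark on its trail.

Next, each mark sends a token in both directions, carrying its name and the side from which it left. A token stops at the next mark or at an end of the trail. In $O(s\log n)$ steps, each mark learns what lies next on each side. A trail with just one mark has length $O(s\log n)$, so we orient it and compute its sums by walking along it.

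A trail with $i\ge2$ marks has at least $is/2$ copies. Such trails thus have $O(\sqrt L)$ marks in total. These marks broadcast their adjacencies over the BFS tree, in $O(D+\sqrt L)$ rounds. All vertices now know the order of the marks on each of these trails, and choose orientations and starts by a fixed rule. The marks pass the orientation to the pieces between them.

To compute sums, we first sum within each piece and broadcast the $O(\sqrt L)$ results. Each mark then knows the total of its trail and the sum preceding it. A final walk through each piece gives these values to every copy. The total time is $\tilde O(D+\Gamma\sqrt L)$ rounds. ∎
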